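\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A necessary and sufficient small gain condition for networks of integral ISS systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite networks of integral input-to-state stable (iISS) systems. Each subsystem satisfies a dissipation inequality in which the gains are combined by a sum, a maximum or any other monotone norm. If no decay rate vanishes at infinity, we prove that the matrix small gain condition holds if and only if every network with the given data is strongly iISS and its ISS subsystems form an ISS network. The graph is arbitrary, and gains and decay rates may be bounded or unbounded in any combination. If some decay rates vanish at infinity, one further inequality at the origin is necessary and sufficient for global asymptotic stability of all such networks. For data that are tame at the origin, the two conditions also characterize iISS with a gain margin. Finally we determine exactly when the small gain condition with nonvanishing rates yields a Lyapunov function of sum type. An example shows that the theorem covers networks having no Lyapunov function of sum or maximum type.
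\end{abstract}

\section{Introduction}

Input-to-state stability (ISS) \cite{Son89} is a standard way to quantify the response of a nonlinear system to disturbances. It excludes many systems with saturation or bilinear terms, whose decay cannot compensate a large input. Integral ISS (iISS) \cite{Son98} covers such systems. It is equivalent to a dissipation inequality in which the decay rate need only be positive definite \cite{ASW00}. We ask when a network of iISS systems is iISS, and we look for an answer that cannot be improved on the basis of these inequalities.

For ISS subsystems the theory starts with two systems in \cite{JTP94}. Networks are treated in \cite{DRW07,DRW10} by a matrix condition, which says that a slightly enlarged gain operator never increases all components of a vector. Dashkovskiy, Kosmykov and Wirth \cite{DKW10} adapted this condition to networks in which some subsystems add their gains and others take the maximum. The dissipative formulation is treated in \cite{DIW11}, and infinite ISS networks in \cite{MKG21,Kaw25}.

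Two iISS systems are treated in \cite{Ito06,AnA07,ItJ09}, and with state dependent input terms in \cite{ItK17}. For networks, \cite{RKW10} relates the problem to a cooperative comparison system, and \cite{IDW12} shows that the usual Lyapunov functions of maximum type fail in the presence of non-ISS subsystems. Necessary conditions are derived in \cite{Ito12}. The closest results to ours are of two kinds. Ito, Jiang, Dashkovskiy and R\"uffer \cite{IJDR13,IJDR12} construct Lyapunov functions of sum type under a cycle condition, and relate this condition to a necessary one of matrix type. Ito and R\"uffer \cite{ItR13} split trajectories into a transient and a convergent phase, and obtain a sufficient matrix criterion for global asymptotic stability. Decay rates that vanish at infinity have been studied for cascades, where growth conditions at the origin appear \cite{AAS02,ChA08,Ito10}.

In this paper we prove the following.
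\begin{enumerate}
\item If no decay rate vanishes at infinity, the matrix small gain condition alone implies strong iISS, that is, iISS together with ISS for small inputs \cite{CAI14}. The condition is exact, including its $\Kinf$ margin (Theorem~\ref{th:main}). For strongly connected networks the assumption on the rates follows from the condition itself.
\item With vanishing rates, one additional static inequality at the origin is necessary and sufficient for global asymptotic stability of all networks with the given data (Theorem~\ref{th:gas}). If the data are tame at the origin, for instance analytic, the same conditions characterize iISS with a gain margin (Theorem~\ref{th:all}).
\item In the setting of the first result, a Lyapunov function of sum type exists precisely when no unbounded gain leaves a non-ISS subsystem (Theorem~\ref{th:sum}). Hence the first result cannot be obtained by refining the sum type constructions.
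\end{enumerate}
The main tool is to replace each component of a trajectory by its maximum over the future. This preserves the dissipation inequalities and makes the trajectory monotone. The small gain condition then bounds, one after the other, the times at which the components peak.

Section~\ref{sec:pre} introduces the setting and an example. Section~\ref{sec:gain} contains the static consequences of the small gain condition. The stability theorems are proved in Section~\ref{sec:sgt}, and Lyapunov functions are constructed in Section~\ref{sec:lyap}. Section~\ref{sec:con} concludes.

\section{Preliminaries and problem statement}\label{sec:pre}

\subsection{Notation}

Let $\R_+=[0,\infty)$ and $I=\{1,\dots,n\}$. Vectors are ordered componentwise, $[q,p]$ is an order interval, and $|\cdot|$ is the maximum norm. The unit vectors are $e_i$, and $\one=\sum_ie_i$. For $J\subset I$ the vector $s_J$ agrees with $s$ on $J$ and is zero elsewhere. We often pass to convergent subsequences in the compact cube $[0,\infty]^n$. A map $F$ is \emph{quasi-monotone} if $s\le s'$ and $s_i=s_i'$ imply $F_i(s)\le F_i(s')$.

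A continuous function $\R_+\to\R_+$ is \emph{positive definite} if it vanishes exactly at $0$. The classes $\K$, $\Kinf$ and $\KL$ have their usual meaning. We use the standard fact that a finite function $g(r,t)\ge0$ has a $\KL$ majorant if it is nondecreasing in $r$, nonincreasing in $t$, and tends to zero both as $r\to0$ and as $t\to\infty$.

\subsection{Problem statement}

Consider the network
\begin{equation}\label{net}
\dot x_i=f_i(x_1,\dots,x_n,u),\qquad x_i\in\R^{n_i},\quad i\in I,
\end{equation}
with continuous $f_i$ and measurable, locally bounded inputs $u$. Solutions need not be unique, and all properties refer to all maximal solutions.

\begin{definition}
The network is \emph{0-GAS} if for $u=0$ the origin is Lyapunov stable and all solutions converge to it. It is \emph{ISS} if, for some $\beta\in\KL$ and $\chi\in\Kinf$,
\[
|x(t)|\le\beta(|x(0)|,t)+\chi(\|u\|_\infty),\qquad t\ge0 .
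\]
It is \emph{ISS for small inputs} if there is $R>0$ such that this holds whenever $\|u\|_\infty\le R$. It is \emph{iISS} if, for some $\beta\in\KL$ and $\chi,\kappa\in\Kinf$,
\[
|x(t)|\le\beta(|x(0)|,t)+\chi\Big(\int_0^t\kappa(|u(\tau)|)\,d\tau\Big),\qquad t\ge0 .
\]
It is \emph{strongly iISS} if it is iISS and ISS for small inputs.
\end{definition}

It suffices to prove such estimates on compact intervals of existence, since they exclude finite escape.

The \emph{data} of the problem are decay rates and gains. The decay rates $\alpha_i$ are positive definite, and we assume that the limits $\alpha_i(\infty)\in[0,\infty]$ exist. They need not be monotone. The gains are $\gamma_{ij}\in\K\cup\{0\}$ with $\gamma_{ii}=0$. We put
\[
A(s)=(\alpha_i(s_i))_{i\in I},\qquad
\Gamma_i(s)=\mu_i\big(\gamma_{i1}(s_1),\dots,\gamma_{in}(s_n)\big),\qquad s\in\R^n_+,
\]
where each $\mu_i$ is a norm that is nondecreasing on $\R^n_+$. Sums in some rows and maxima in the others give the mixed operators of \cite{DKW10}. The operator $\Gamma$ extends to a continuous monotone map of $[0,\infty]^n$ into itself, and
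\begin{equation}\label{subadd}
\Gamma(s)\le\Gamma(s_J)+\Gamma(s_{I\setminus J}),\qquad J\subset I .
\end{equation}
We write
\[
M=\Gamma-A,\qquad \Delta(s)=\max_{i\in I}\big(\alpha_i(s_i)-\Gamma_i(s)\big).
\]
The map $M$ is quasi-monotone, and $M_i(s)\ge0$ if $s_i=0$.

\begin{definition}
The network \eqref{net} belongs to the class $\Sigma(A,\Gamma)$ if there are $\phi_i,\gamma\in\Kinf$ and proper, positive definite, locally Lipschitz functions $V_i:\R^{n_i}\to\R_+$, of class $C^1$ away from $0$, such that
\begin{equation}\label{diss}
\nabla V_i(x_i)f_i(x,u)\le-\alpha_i(s_i)+\Gamma_i(s)+\gamma(|u|),\qquad s_j:=\phi_j(V_j(x_j)),
\end{equation}
for all $i$, $u$ and $x$ with $x_i\ne0$.
\end{definition}

The choice $\phi_i=\id$ gives supply rates in terms of the $V_i$. If $V_i=\phi_i^{-1}(|x_i|)$, the supply rates are in terms of the $|x_i|$. Along a solution, the functions $v_i=V_i(x_i)$ are absolutely continuous, and with $w=\gamma(|u|)$ we have
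\begin{equation}\label{traj}
\dot v\le M(s)+w\one\quad\text{a.e.},\qquad s=\phi(v):=(\phi_i(v_i))_{i\in I}.
\end{equation}
On the set where $v_i=0$ this holds because $\dot v_i=0$ almost everywhere there.

The class contains, with $V_i=|x_i|$, the \emph{comparison networks}
\begin{equation}\label{comp}
\dot x_i=-\operatorname{sgn}(x_i)\,\alpha_i(s_i)+\Gamma_i(s)+|u|,\qquad x_i\in\R,\quad s_i=\phi_i(|x_i|).
\end{equation}
We use the comparison principle for continuous quasi-monotone systems \cite[Ch.~1]{LaL69} in the following form. If a $C^1$ function $v:\R_+\to\R^n_+$ satisfies \eqref{traj} with a constant $w\ge0$, then some solution of \eqref{comp} with $u\equiv w$ and $x(0)=v(0)$ satisfies $x(t)\ge v(t)$ as long as it exists.

Let
\[
I_\infty=\{i:\alpha_i(\infty)=\infty\},\qquad I_0=\{i:\alpha_i(\infty)=0\}.
\]
Inequality \eqref{diss} guarantees ISS of the $i$th subsystem for $i\in I_\infty$, strong iISS for $i\notin I_0$, and only iISS for $i\in I_0$. The graph $G$ has an edge $j\to i$ if $\gamma_{ij}\ne0$. Its subgraph $G_\infty$ consists of the edges with unbounded gain. The data of the \emph{subnetwork} $J\subset I$ are obtained by keeping the rows in $J$ and setting the other variables to zero.

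The \emph{small gain condition} requires that for some $\omega\in\Kinf$ and $D=\operatorname{diag}(\id+\omega)$,
\begin{equation}\label{SG}
D\circ\Gamma(s)\not\ge A(s)\qquad\text{for all }s\in\R^n_+\setminus\{0\}.\tag{SG}
\end{equation}
It is inherited by subnetworks. The next example illustrates what it achieves.

\begin{example}\label{ex:1}
Let $\vartheta(r)=r/(1+r)$ and $a>0$, and take
\[
A(s)=\begin{pmatrix}s_1\\ \vartheta(s_2)\\ \vartheta(s_3)\end{pmatrix},\qquad
\Gamma(s)=\begin{pmatrix}a\vartheta(s_2)+a\vartheta(s_3)\\ s_1\\ s_2\end{pmatrix}.
\]
Suppose that $c\Gamma(s)\ge A(s)$ with $c\ge1$ and $s\ne0$. Then $s_2>0$ and $\vartheta(s_3)\le\min\{1,cs_2\}\le2c\vartheta(s_2)$. Thus $\vartheta(s_2)\le cs_1\le3ac^3\vartheta(s_2)$. Hence \eqref{SG} holds for $a<1/3$, and by Theorem~\ref{th:main} all networks in $\Sigma(A,\Gamma)$ are strongly iISS. For $a\ge1/3$ we have $\limsup_{r\to\infty}\Delta(1/2,1,r)\le0$, and this conclusion is false by Proposition~\ref{pr:static} and Theorem~\ref{th:main}.

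Now consider \eqref{comp} with $\phi=\id$ and $u=0$ at the points $(2,r,1)$. As $r\to\infty$, the component $M_1$ stays bounded, $M_2>1$, and $M_3\to\infty$. So every function $\sum_i\int_0^{|x_i|}\lambda_i$, with $\lambda_i$ continuous and positive on $(0,\infty)$, increases at such a point. The same is true of every function $\max_i\sigma_i(|x_i|)$ with $\sigma_i\in\Kinf$. Neither type of Lyapunov function exists, however small $a$ is.
\end{example}

\section{Gain operators}\label{sec:gain}

Given $\omega\in\Kinf$, the function $\rho=\id-(\id+\omega)^{-1}=\omega\circ(\id+\omega)^{-1}$ is of class $\Kinf$, and $\rho\le\id$. Condition \eqref{SG} then reads as follows:
\begin{equation}\label{SGrho}
\text{for each $s\ne0$ there is $i$ with}\quad M_i(s)+\rho(\alpha_i(s_i))<0 .
\end{equation}
Such an index has $s_i>0$. Conversely, \eqref{SGrho} for any $\rho\in\Kinf$ implies \eqref{SG} with $\omega=\rho$. Whenever \eqref{SG} is assumed, we use half of the margin to define the quasi-monotone map
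\[
N_i(s)=M_i(s)+\tfrac12\rho(\alpha_i(s_i)),\qquad M\le N\le\Gamma .
\]

The first lemma restricts the position of non-ISS subsystems. See \cite{Ito12} for necessary conditions of this kind.

\begin{lemma}\label{le:cycle}
Assume \eqref{SG}. Then no cycle of $G$ meets $I_0$, and every cycle of $G_\infty$ lies in $I_\infty$.
\end{lemma}

\begin{proof}
Let $i_0\to i_1\to\dots\to i_m\to i_0$ be a simple cycle violating one of the claims at $i_0$. We construct $s\ne0$, supported on the cycle, with $M(s)\ge0$.

If $i_0\in I_0$, start with $s_{i_0}=1$. Choose $s_{i_1},\dots,s_{i_m}>0$ successively so small that $M_{i_1},\dots,M_{i_m}\ge0$. Then increase $s_{i_0}$ until $M_{i_0}\ge0$.

If the cycle belongs to $G_\infty$ and $\alpha_{i_0}$ is bounded, choose $s_{i_m}$ so large that $\Gamma_{i_0}\ge\sup\alpha_{i_0}$. Then choose $s_{i_{m-1}},\dots,s_{i_0}$ successively so large that $M_{i_m},\dots,M_{i_1}\ge0$.

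In both cases later choices preserve the earlier inequalities.
\end{proof}

\begin{lemma}\label{le:escape}
Assume \eqref{SG}. Let $s^k\in\R^n_+$ converge to $p\in[0,\infty]^n$, and let $J=\{i:p_i=\infty\}$ be nonempty. Then there is $i\in J$ such that either $\liminf_kN_i(s^k)=-\infty$, or else $i\notin I_\infty$ and $\Gamma_i(p)<\infty$.
\end{lemma}

\begin{proof}
In the restriction of $G_\infty$ to $J$, take a strongly connected component $C$ without incoming edges. Then $\Gamma_i(s^k_{I\setminus C})\le K$ for some $K$, all $k$ and all $i\in C$.

If $C$ contains some $i\notin I_\infty$, then $C=\{i\}$ by Lemma~\ref{le:cycle}, and $\Gamma_i(p)\le K$. Otherwise apply \eqref{SGrho} to $s^k_C$. One index $i\in C$ occurs for infinitely many $k$, and along these $k$ inequality \eqref{subadd} gives $N_i(s^k)\le K-\frac12\rho(\alpha_i(s^k_i))\to-\infty$.
\end{proof}

We now express the small gain condition without the auxiliary operator $D$. For the related uniform small gain conditions of ISS theory see \cite{MKG21}.

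\begin{proposition}\label{pr:static}
The following are equivalent.
\begin{itemize}
\item[(i)] $I_0=\emptyset$ and \eqref{SG} holds.
\item[(ii)] There are $\eta\in\K$ and $\eta_\infty\in\Kinf$ such that, for all $s\in\R^n_+$,
\begin{align}
\Delta(s)&\ge\eta(|s|),\label{U1}\\
\Delta(s_{I_\infty})&\ge\eta_\infty(|s_{I_\infty}|).\label{U2}
\end{align}
\end{itemize}
Under (i) we may even choose $\eta$ with $\min_iN_i(s)\le-\eta(|s|)$. If no cycle of $G_\infty$ lies in $I_\infty$, then \eqref{U1} implies \eqref{U2} for some $\eta_\infty$.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that $s^k\to p\ne0$ in the cube and $\liminf_kN_i(s^k)\ge0$ for all $i$. Let $J=\{i:p_i>0\}$. Then $\Gamma(s^k_{I\setminus J})\to0$. Since $I_0=\emptyset$, the numbers $\rho(\alpha_i(s^k_i))$, $i\in J$, stay away from zero. By \eqref{subadd}, $s^k_J$ violates \eqref{SGrho} for large $k$. Therefore
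\[
\inf_{|s|\ge r}\max_i\,(-N_i(s))>0\qquad\text{for all }r>0 .
\]
A $\K$ minorant $\eta$ of this nondecreasing function gives the claim on $N$, and hence \eqref{U1}. By Lemma~\ref{le:escape}, $\Delta(s_{I_\infty})\to\infty$ as $|s_{I_\infty}|\to\infty$. Together with \eqref{U1} this gives \eqref{U2}.

The same divergence holds without \eqref{SG} if $G_\infty$ has no cycle in $I_\infty$. Indeed, among the coordinates tending to infinity there is then one, say $i$, that receives no unbounded gain from the others, and $M_i\to-\infty$. This proves the last assertion.

(ii)$\Rightarrow$(i). Taking $s=re_i$ in \eqref{U1} shows that $I_0=\emptyset$. We may assume $\eta_\infty\le\eta$ on $[0,1]$. Choose $\rho_0\in\Kinf$ with $\rho_0\circ\alpha_i\le\eta_\infty/2$ for all $i$. If \eqref{SG} fails, there are $s^k\ne0$ with
\begin{equation}\label{viol}
M_i(s^k)\ge-\tfrac1k\rho_0(\alpha_i(s^k_i))\ge-\tfrac12\eta_\infty(s^k_i),\qquad i\in I .
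\end{equation}
By \eqref{U1} we have $|s^k|>1$, so we may assume $s^k\to p\ne0$. Put
\[
J=\{i\in I_\infty:p_i=\infty\},\qquad J'=\{i\notin I_\infty:p_i=\infty\}.
\]
For $i\notin J$ the value $\alpha_i(p_i)$ is finite, and \eqref{viol} yields $\Gamma_i(p)\ge\alpha_i(p_i)$.

Let $C$ consist of the nodes of $J$ that cannot be reached from $J'$ in the restriction of $G_\infty$ to $J\cup J'$. Then $\Gamma_i(s^k_{I\setminus C})\le K$ for $i\in C$ and some $K$. By \eqref{subadd} and \eqref{viol}, $\Delta(s^k_C)\le K+\frac12\eta_\infty(|s^k_C|)$. In view of \eqref{U2}, $C$ is empty.

We can thus order $J$ so that each $i\in J$ receives an unbounded gain from a node $j(i)$ which lies in $J'$ or precedes $i$. Set $z^k_i=s^k_i$ for $i\notin J$, and successively
\[
z^k_i=\max\big\{r:\alpha_i(r)\le\Gamma_i(z^k_{j(i)}e_{j(i)})\big\},\qquad i\in J .
\]
By induction $z^k_i\to\infty$ for $i\in J$, so $z^k\to p$. For $i\in J$ we have $M_i(z^k)\ge0$. For $i\notin J$ we have $M_i(z^k)\to\Gamma_i(p)-\alpha_i(p_i)\ge0$. This contradicts \eqref{U1}.
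\end{proof}

\section{Small gain theorems}\label{sec:sgt}

We first derive estimates for all solutions of \eqref{traj}. Then we treat the case $I_0=\emptyset$, and finally the general case.

\subsection{Future maxima}

For a continuous function $y:[0,T]\to\R^n_+$ define
\[
\bar y_i(t)=\max_{t\le\tau\le T}y_i(\tau).
\]

\begin{lemma}\label{le:future}
Let $F:\R^n_+\to\R^n$ be continuous and quasi-monotone. Let $y$ be absolutely continuous with $\dot y_i\le c_i(t)F_i(y)$ a.e., where $c_i(t)\ge1$.
\begin{itemize}
\item[(a)] If $\bar y_i(t)=y_i(\tau)$ for some $\tau\in(t,T]$, then $F_i(\bar y(t))\ge0$.
\item[(b)] The function $S=\sum_i\bar y_i$ is absolutely continuous, and $\dot S\le\min_iF_i(\bar y)$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $F_i(y(\tau))<0$, then $y_i$ is strictly decreasing just before $\tau$, contrary to maximality. Moreover $y(\tau)\le\bar y(t)$, with equality in the $i$th component. Hence $F_i(\bar y(t))\ge F_i(y(\tau))\ge0$.

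(b) For $t<t'$ we have $0\le\bar y_i(t)-\bar y_i(t')\le\int_t^{t'}|\dot y_i|$. So $\bar y_i$ is absolutely continuous and nonincreasing. Let $t\in(0,T)$ be a point where all derivatives exist and the differential inequalities hold. If $F_i(\bar y(t))<0$, then $\bar y_i(t)=y_i(t)$ by (a). Thus $\bar y_i-y_i$ has a minimum at $t$, and $F_i(y(t))\le F_i(\bar y(t))<0$. It follows that $\dot{\bar y}_i(t)=\dot y_i(t)\le F_i(\bar y(t))$. In every case $\dot{\bar y}_i\le\min\{0,F_i(\bar y)\}$, and we sum over $i$.
\end{proof}

Fix $\phi$, and let $\kappa\in\Kinf$ satisfy $\kappa\ge\id$. For $E\ge0$ let $\T_E$ be the set of absolutely continuous functions $v:[0,T]\to\R^n_+$, with arbitrary $T$, such that
\[
\dot v\le M(\phi(v))+(E+w)\one\quad\text{a.e.},\qquad\int_0^T\kappa(w)\,dt\le E
\]
for some bounded measurable $w\ge0$. Let $\T^0_E\subset\T_E$ be defined in the same way with $w$ in place of $E+w$. We consider three properties of such a family.
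\begin{itemize}
\item[(B)] There are $\delta_0>0$ and a function $H$, nondecreasing in both arguments, such that $|v(t)|\le H(|v(0)|,t)$ for all $v\in\T_{\delta_0}$.
\item[(S)] For each $b>0$ there is $\delta>0$ such that $v\in\T_\delta$ and $|v(0)|\le\delta$ imply $|v(t)|\le b$ for all $t$.
\item[(U)] For each $b>0$ there is $\delta>0$ with the following property. For each $r$ there is $\tau$ such that $v\in\T_\delta$ and $|v(0)|\le r$ imply $|v(t)|\le b$ for $t\ge\tau$.
\end{itemize}
The next lemma is the main step of the paper.

\begin{lemma}\label{le:BSU}
Assume \eqref{SG}. For a suitable $\kappa$ the family $\T$ satisfies (B) and (S), and if $I_0=\emptyset$ it satisfies (U). The same $\kappa$ serves for all subnetworks.
\end{lemma}

\begin{proof}
\emph{Step 1: removing the integrable input.} Write $N_i(s)=\Gamma_i(s)-a_i(s_i)$. We choose continuous nondecreasing functions $\ell_i\ge1$ such that, with
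\[
\Lambda_i(r)=\int_0^r\ell_i,\qquad\Phi_i=\phi_i\circ\Lambda_i^{-1},
\]
the function $a_i\circ\Phi_i$ is uniformly continuous on $\R_+$. For $i\notin I_\infty$ take $\ell_i=1$, which works because $a_i$ has a finite limit. For $i\in I_\infty$ and $k\ge1$, choose $d_k\in(0,1]$ such that $a_i\circ\phi_i$ oscillates by at most $1/k$ on subintervals of $[0,k+2]$ of length $d_k$. Take $\ell_i\ge1/d_k$ on $[k,\infty)$. Then the oscillation of $a_i\circ\Phi_i$ on $[r,r+1]$ tends to zero as $r\to\infty$, which gives uniform continuity. Let $\zeta$ be a common modulus of continuity.

For $i\in I_\infty$ let $\xi_i(w)$ be the largest $r$ with $\frac12\rho(\alpha_i(\phi_i(r)))\le w$. Choose $\kappa\in\Kinf$ with $\kappa(w)\ge w$ and $\kappa(w)\ge\ell_i(\xi_i(w))w$ for these $i$. As in the change of supply rates in \cite{SoT95}, we obtain
\[
\ell_i(r)w\le\tfrac12\ell_i(r)\rho(\alpha_i(\phi_i(r)))+\kappa(w),\qquad i\in I,\quad r,w\ge0 .
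\]
These choices remain valid for every subnetwork. For $v\in\T_E$ put
\[
y_i(t)=\Lambda_i(v_i(t))+\int_t^T\kappa(w(\tau))\,d\tau .
\]
Then $\dot y_i\le\ell_i(v_i)(N_i(\phi(v))+E)$. Since $0\le y_i-\Lambda_i(v_i)\le E$ and $\Gamma$ is monotone, $N_i(\phi(v))\le N_i(\Phi(y))+\zeta(E)$. With $\varepsilon=E+\zeta(E)$ this gives
\begin{equation}\label{relaxed}
\dot y_i\le c_i(t)\big(N_i(\Phi(y))+\varepsilon\big),\qquad c_i\ge1,\quad c_i=1\text{ for }i\notin I_\infty .
\end{equation}
Moreover $v\le y$, $|y(0)|\le|\Lambda(v(0))|+E$, and $\varepsilon\to0$ as $E\to0$. It therefore suffices to prove the three properties for the solutions of \eqref{relaxed}, with $\varepsilon$ in the role of $E$.

\emph{Step 2: property (B).} Let $H(r,\tau)$ be the supremum of $|y(t)|$ over $t\le\tau$ and all solutions of \eqref{relaxed} with $\varepsilon\le1$ and $|y(0)|\le r$. Suppose it is infinite. Then there are such solutions $y^k$, on intervals of length at most $\tau$, for which $s^k=\Phi(\bar y^k(0))$ converges to a point $p$ with an infinite coordinate.

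Let $p_i=\infty$. For large $k$ the maximum of $y^k_i$ is not attained at $0$, so $N_i(s^k)\ge-1$ by Lemma~\ref{le:future}(a). If in addition $i\notin I_\infty$, integration of \eqref{relaxed} gives $\bar y^k_i(0)\le r+\tau(\Gamma_i(s^k)+1)$, so $\Gamma_i(p)=\infty$. This contradicts Lemma~\ref{le:escape}.

\emph{Step 3: property (S).} If (S) fails for $b$, there are solutions $y^k$ with $\varepsilon_k\to0$ and $y^k(0)\to0$ that reach the norm $b$. Stop each of them when this first happens. We may assume $\bar y^k(0)\to p$, where $|p|=b$. If $p_i>0$, Lemma~\ref{le:future}(a) gives $N_i(\Phi(p))\ge0$ in the limit. If $p_i=0$, this inequality is automatic. This contradicts \eqref{SGrho}.

\emph{Step 4: property (U).} Let $I_0=\emptyset$ and $b>0$. By Proposition~\ref{pr:static} there is $h\in(0,1]$ with $\min_iN_i(\Phi(z))\le-2h$ whenever $|z|\ge b$. Let $y$ solve \eqref{relaxed} on $[0,T]$ with $\varepsilon\le h$, $|y(0)|\le r$ and $|y(T)|\ge b$. We have to bound $T$ in terms of $r$ and $h$.

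We have $|\bar y|\ge b$ on $[0,T]$, so Lemma~\ref{le:future}(b) gives $\dot S\le-h$. Let $t_i$ be a time at which $y_i$ attains its maximum on $[0,T]$. Number the components so that $t_1\le\dots\le t_n$, and put $t_{n+1}=T$. For $j\ge l$ the function $\bar y_j$ is constant on $[0,t_l]$. Consequently
\[
ht_l\le S(0)-S(t_l)\le\sum_{j<l}y_j(t_j)\le\sum_{j<l}H(r,t_j),\qquad l=1,\dots,n+1 .
\]
Define $\tau_1=0$ and $\tau_l=h^{-1}\sum_{j<l}H(r,\tau_j)$. Induction yields $t_l\le\tau_l$, and in particular $T\le\tau_{n+1}$.
\end{proof}

\begin{lemma}\label{le:est}
If $\T$ or $\T^0$ satisfies (B), (S) and (U), then there are $\delta>0$, $\beta\in\KL$ and $\chi\in\Kinf$ such that its members with parameter $E\le\delta$ satisfy
\begin{equation}\label{est}
|v(t)|\le\beta(|v(0)|,t)+\chi(E).
\end{equation}
For $\T^0$ the restriction $E\le\delta$ can be removed by enlarging $\beta$ and $\chi$.
\end{lemma}

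\begin{proof}
Choose $\delta_0\ge\delta_1>\delta_2>\dots\to0$ such that $\delta_k$ serves in (S) and (U) for $b=1/k$. Let $\delta=\delta_1$, and choose $\chi\in\Kinf$ with $\chi(\delta_{k+1})\ge1/k$. Let $g(r,t)$ be the supremum of $\max\{0,|v(t')|-\chi(E)\}$ over $t'\ge t$ and all members with $E\le\delta$ and $|v(0)|\le r$. It is finite by (B) and (U). Treating separately $E\le\delta_k$ and $E\in(\delta_{l+1},\delta_l]$ with $l<k$, we find $g(r,t)\le1/k$ if $r\le\delta_k$, and also if $t$ is large in terms of $r$ and $k$. So $g$ has a $\KL$ majorant $\beta$.

Now let $v\in\T^0_E$ with $E>\delta$, and let $r=|v(0)|$. Put $k(E)=\lceil E/\delta\rceil$ and $\Theta(z)=z+\beta(z,0)+\chi(\delta)$. Split $[0,t]$ into $k(E)$ intervals, on each of which $\int\kappa(w)\le\delta$. By \eqref{est}, $|v|\le\Theta^{k(E)}(r)$ on $[0,t]$, where powers denote iterates. If $r\le E$, then
\[
|v(t)|\le\chi_1(E):=\Theta^{k(E)}(E+1+\chi(\delta)).
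\]
If $r>E$, then $|v|\le R(r):=\Theta^{k(r)}(r)$, and one of the intervals has length at least $t/k(r)$. Choose a nondecreasing function $\tau$ with $\beta(R(r),\tau(r)/k(r))\le1$. For $t\ge\tau(r)$ we have $|v|\le1+\chi(\delta)$ at the end of that interval, and again $|v(t)|\le\chi_1(E)$.

Thus $|v(t)|\le\chi_1(E)+g_1(r,t)$, where $g_1(r,t)=R(r)$ if $r>\delta$ and $t<\tau(r)$, and $g_1=0$ otherwise. The function $g_1$ has a $\KL$ majorant, and $\chi_1$ has a $\Kinf$ majorant on $(\delta,\infty)$.
\end{proof}

\subsection{Decay rates that do not vanish at infinity}

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{itemize}
\item[(i)] $I_0=\emptyset$ and the small gain condition \eqref{SG} holds.
\item[(ii)] Every network in $\Sigma(A,\Gamma)$ is strongly iISS, and every network with the data of the subnetwork $I_\infty$ is ISS.
\item[(iii)] The comparison network \eqref{comp} with $\phi=\id$ is ISS for small inputs, and its subnetwork $I_\infty$ is ISS.
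\end{itemize}
If $n\ge2$ and $G$ is strongly connected, the requirement $I_0=\emptyset$ can be omitted in (i). If no cycle of $G_\infty$ lies in $I_\infty$, the requirement on the subnetwork can be omitted in (ii) and (iii).
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Lemma~\ref{le:BSU}, the family $\T$ satisfies (B), (S) and (U), and hence so does $\T^0$. A solution of \eqref{traj} on $[0,t]$ belongs to $\T_E$ with $E=\|w\|_\infty$, and to $\T^0_E$ with $E=\int_0^t\kappa(w)$. As the $V_i$ are proper and positive definite, Lemma~\ref{le:est} gives ISS for small inputs and iISS. The subnetwork $I_\infty$ has an ISS Lyapunov function by Theorem~\ref{th:sum}, whose proof uses only Section~\ref{sec:gain}; see also \cite{DIW11}.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Let $s\ne0$ and $w=\max\{0,\Delta(s)\}$. The constant function $s$ satisfies \eqref{traj} with $\phi=\id$. So some solution of \eqref{comp} with $u\equiv w$ stays above $s$. If $w\le R$, then letting $t\to\infty$ in the ISS estimate gives $|s|\le\chi(w)$. Hence $\Delta(s)\ge\min\{R,\chi^{-1}(|s|)\}$, which implies \eqref{U1}. The same argument for the subnetwork, with $R=\infty$, gives \eqref{U2}. Proposition~\ref{pr:static} yields (i).

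The two final assertions follow from Lemma~\ref{le:cycle} and the last assertion of Proposition~\ref{pr:static}.
\end{proof}

\begin{remark}
In particular, if all gains are bounded or all decay rates are bounded, then (i) is equivalent to strong iISS of all networks in the class. If $I=I_\infty$, it is equivalent to their ISS. The proof of sufficiency uses only the scalar inequalities \eqref{traj}. The estimates therefore also hold for time-varying or infinite-dimensional subsystems whose storage functions are absolutely continuous along solutions and satisfy \eqref{traj}.
\end{remark}

\subsection{Decay rates that vanish at infinity}

By Lemma~\ref{le:cycle}, each node of $I_0$ forms a strongly connected component of $G$ by itself. Such a node may fail to tolerate an inflow that tends to zero but is not integrable. The relevant condition turns out to be the following: there are $L,r_0>0$ such that
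\begin{equation}\label{L}
\Gamma_i(s)\le L\,\Delta(s)\qquad\text{for all }i\in I_0,\ |s|\le r_0 .\tag{L}
\end{equation}
For a cascade $1\to2$ with $2\in I_0$, this is the condition $\gamma_{21}=O(\alpha_1)$ at zero known from \cite{ChA08,Ito10}.

For a strongly connected component $C$ of $G$, let $P=P(C)$ be the set of nodes outside $C$ from which $C$ can be reached. No edge enters $P$ from outside. So if $v$ satisfies \eqref{traj}, then so does $v_P$, and by \eqref{subadd}
\begin{equation}\label{casc}
\dot v_i\le M_i(s_C)+\Gamma_i(s_P)+w,\qquad i\in C .
\end{equation}

\begin{theorem}\label{th:gas}
Assume \eqref{SG}. Every network in $\Sigma(A,\Gamma)$ is 0-GAS if and only if \eqref{L} holds.
\end{theorem}

\begin{proof}
Assume \eqref{L} and let $w=0$. Lemma~\ref{le:BSU} gives global existence and stability. We prove $v_C\to0$ by induction along the acyclic graph of components, so we may assume $v_P\to0$.

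If $C\cap I_0=\emptyset$, the claim follows from \eqref{casc} and property (U) of the subnetwork $C$. Otherwise $C=\{i\}$ with $i\in I_0$. Choose $t_0$ such that $|s_P(t)|\le r_0$ for $t\ge t_0$. Apply Lemma~\ref{le:future}(b) to $v_P$ on $[t_0,T]$, with $F=M\circ\phi$. Together with \eqref{L} it gives
\[
\int_{t_0}^T\Gamma_i(s_P)\,dt\le\int_{t_0}^T\Gamma_i(\phi(\bar v_P))\,dt
\le L\int_{t_0}^T\Delta(\phi(\bar v_P))\,dt\le L\sum_j\phi_j^{-1}(r_0).
\]
So $\Gamma_i(s_P)$ is integrable on $\R_+$. By \eqref{casc}, $v_i$ converges and $\alpha_i(s_i)$ is integrable. The limit is therefore zero.

Conversely, suppose that \eqref{L} fails for $i\in I_0$, and let $P=P(\{i\})$. There are $s^k\to0$ with
\[
g_k:=\Gamma_i(s^k)>2^k\Delta(s^k).
\]
Replacing $s^k$ by $s^k_P$ preserves $\Gamma_i$ and does not increase $\Delta$. After a small perturbation and passage to a subsequence, we may also assume that $s^k_j$ is positive and strictly decreasing in $k$ for every $j\in P$.

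Traverse the polygon through $s^1,s^2,\dots$ as follows. On the segment starting at $s^k$, choose an initial piece on which $\Gamma_i\ge g_k/2$ and $\Delta\le2^{-k}g_k$. Cross this piece in time $1/g_k$ and the rest of the segment in time $2^{-k}$, each at constant speed. The resulting curve $\sigma:\R_+\to\R^n_+$ decreases strictly to zero in each coordinate of $P$. With $g=\Gamma_i\circ\sigma>0$ we have
\[
\int_0^\infty\Delta(\sigma)\,dt<\infty,\qquad\int_0^\infty g\,dt=\infty .
\]
Since $\alpha_i(\infty)=0$, there is a continuous, strictly increasing, unbounded function $z>0$ with $\alpha_i(z(t))\le g(t)/2$. Put
\[
v_j(t)=\int_t^\infty\Delta(\sigma)\,d\tau\quad(j\in P),\qquad v_i(t)=1+\frac12\int_0^tg\,d\tau,
\]
and let the other components be zero. By \eqref{SG}, $\Delta(\sigma)>0$. Strict monotonicity therefore allows us to choose $\phi\in\Kinf^n$ with $\phi(v(t))=\sigma(t)+z(t)e_i$ for all $t$. Then $v$ is an unbounded $C^1$ solution of \eqref{traj} with $w=0$. So the comparison network \eqref{comp} is not 0-GAS.
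\end{proof}

For iISS we need to bound the integral of the inflow in the presence of inputs. We first do this for a normal form, by a Lyapunov function whose weights depend on the order of the components.

\begin{lemma}\label{le:L1}
For $\theta\in(0,1)$ there is $K=K(n,\theta)$ with the following property. Let $\psi_j\in\Kinf$, let $v:[0,T]\to\R^n_+$ be absolutely continuous, and put $y_j=\psi_j^{-1}(v_j)$ and $Y=\max_jy_j$. If $\dot v_j\le-y_j+\theta Y+w$ a.e.\ for all $j$, where $w\ge0$, then
\[
\int_0^TY\,dt\le K\Big(|v(0)|+\int_0^Tw\,dt\Big).
\]
\end{lemma}

\begin{proof}
Let $B=2n/(1-\theta)$. For $z\in\R^n_+$ let $\nu(z,r)$ be the number of indices $k$ with $z_k\le r$. Define
\[
Q(z)=\sum_j\int_{[0,z_j)}B^{\nu(z,r)}\,d\psi_j(r),\qquad W(v)=\min_{z\ge y}Q(z).
\]
The function $Q$ is continuous, and truncating $z$ at height $Y$ does not increase it. So the minimum is attained at some $z\in[y,Y\one]$. Raising $z$ can only lower $\nu$, and hence
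\[
Q(z')-Q(z)\le B^{n-1}\sum_j\big(\psi_j(z_j')-\psi_j(z_j)\big)\qquad\text{for }z'\ge z .
\]
It follows that $W$ is nondecreasing and Lipschitz with constant $nB^{n-1}$, and $W(0)=0$.

Fix $v\ne0$ and a minimizer $z\in[y,Y\one]$. Let $J=\{j:z_j=Y\}$ and $m=n-|J|$. For small $h>0$ let $v'=v+h(\theta Y\one-y)$, and define $y'$ and $Y'$ accordingly. The maximum $Y'$ is attained at an index $i$ with $y_i=Y$. This index lies in $J$, and
\[
\psi_i(Y)-\psi_i(Y')=h(1-\theta)Y .
\]
Put $z_j'=Y'$ for $j\in J$ and $z_j'=\max\{z_j,y_j'\}$ for $j\notin J$. Then $z'\ge y'$. For $j\notin J$ and small $h$ we have $z_j'<Y'$ and $\psi_j(z_j')-\psi_j(z_j)\le hY$.

We compare the weights. For $r<Y'$ we have $\nu(z',r)\le\nu(z,r)$. For $Y'\le r<Y$ we have $\nu(z,r)=m$. For $j\notin J$ and $r<z_j'$ we have $\nu(z',r)\le m-1$. Therefore
\[
W(v')-W(v)\le Q(z')-Q(z)\le-B^mh(1-\theta)Y+nB^{m-1}hY\le-\tfrac12(1-\theta)hY .
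\]
Along the trajectory, $v(t+h)\le v'+(hw(t)+o(h))\one$ for almost all $t$. Thus
\[
\frac{d}{dt}W(v)\le-\tfrac12(1-\theta)Y+nB^{n-1}w\quad\text{a.e.}
\]
This also holds almost everywhere on $\{v=0\}$, where $W$ is minimal. Integration proves the lemma.
\end{proof}

We call the data \emph{tame} if the restrictions of $A$ and $\Gamma$ to some cube $[0,r_0]^n$ are definable in an o-minimal structure on the real field \cite{DrM96}. This includes all data built near zero from functions analytic at zero, real powers, $\exp$, $\log$, arithmetic operations and maxima. Nothing is required away from zero. We use only that a definable function of one variable is continuous and monotone on some interval $(0,y_0]$.

\begin{lemma}\label{le:local}
Let the data be tame and $c>1$. Suppose that $c\Gamma(s)\not\ge A(s)$ for $s\ne0$ and that $(A,c\Gamma)$ satisfies \eqref{L}. For each $\phi$ there are $b_0,K>0$ such that every solution of \eqref{traj} with $|v|\le b_0$ on $[0,T]$ satisfies
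\[
\int_0^T\Gamma_i(s)\,dt\le K\Big(|v(0)|+\int_0^Tw\,dt\Big),\qquad i\in I_0 .
\]
\end{lemma}

\begin{proof}
Take $r_0$ small enough for tameness and \eqref{L}. For $y\ge0$ the set
\[
\{s\in[0,r_0]^n:A(s)\le c\Gamma(s)+y\one\}
\]
is nonempty, compact and closed under componentwise maxima. So it has a largest element $\sigma(y)$. The map $\sigma$ is definable and nondecreasing, and by compactness $\sigma(y)\to\sigma(0)=0$ as $y\to0$. For small $y$, maximality forces
\[
\alpha_j(\sigma_j(y))=c\Gamma_j(\sigma(y))+y=:a_j(y),\qquad j\in I .
\]
In particular $\sigma_j$ is strictly increasing near zero. Condition \eqref{L} for $(A,c\Gamma)$ gives $\Gamma_i(\sigma(y))\le Ly$ for $i\in I_0$.

The definable function $\ell_j(y)=y/a_j(y)$ takes values in $(0,1]$. Near zero it is either nondecreasing, or nonincreasing with a positive limit at zero. So there is $y_0>0$ such that $\sigma_j$ and $\ell_j$, extended to zero, are continuous on $[0,y_0]$, and
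\[
\ell_j(y')\le\sqrt c\,\ell_j(y)\qquad\text{for }0\le y'\le y\le y_0 .
\]

Choose $b_0$ with $\phi(b_0\one)\le\sigma(y_0)$. Along the solution put $y_j=\sigma_j^{-1}(s_j)$, $Y=\max_jy_j$, and
\[
\tilde v_j=\int_0^{v_j}\ell_j\big(\sigma_j^{-1}(\phi_j(r))\big)\,dr\le v_j .
\]
Then $\tilde v_j=\psi_j(y_j)$ for some $\psi_j\in\Kinf$. Since $s\le\sigma(Y)$, we have $\Gamma_j(s)\le a_j(Y)/c$, and so
\[
\dot{\tilde v}_j\le\ell_j(y_j)\big(-a_j(y_j)+a_j(Y)/c+w\big)\le-y_j+c^{-1/2}Y+w .
\]
As $\Gamma_i(s)\le LY$ for $i\in I_0$, the claim follows from Lemma~\ref{le:L1}.
\end{proof}

\begin{theorem}\label{th:all}
For arbitrary data the following are equivalent.
\begin{itemize}
\item[(i)] For some $c>1$, we have $c\Gamma(s)\not\ge A(s)$ for all $s\ne0$, and $(A,c\Gamma)$ satisfies \eqref{L}.
\item[(ii)] For some $c>1$, every network in $\Sigma(A,c\Gamma)$ is 0-GAS.
\end{itemize}
If $I_0=\emptyset$ or the data are tame, they are also equivalent to:
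\begin{itemize}
\item[(iii)] For some $c>1$, every network in $\Sigma(A,c\Gamma)$ is iISS.
\end{itemize}
\end{theorem}

\begin{proof}
Let $1<c'<c$. If $c\Gamma(s)\not\ge A(s)$ for $s\ne0$, then $(A,c'\Gamma)$ satisfies \eqref{SG} with a linear $\omega$. Condition \eqref{L} also passes from $c$ to $c'$. So (i) implies (ii) by Theorem~\ref{th:gas}. Conversely, under (ii) the comparison principle excludes $c\Gamma(s)\ge A(s)$ with $s\ne0$. Since $\Sigma(A,c'\Gamma)\subset\Sigma(A,c\Gamma)$, Theorem~\ref{th:gas} gives (i) with $c'$.

Clearly (iii) implies (ii). For $I_0=\emptyset$, (i) implies (iii) by Theorem~\ref{th:main}. It remains to assume (i) for tame data and to prove iISS in $\Sigma(A,c'\Gamma)$. Rename $c'\Gamma$ as $\Gamma$. Then Lemma~\ref{le:BSU} applies, and so does Lemma~\ref{le:local} with the factor $c/c'$. By Lemma~\ref{le:est} we only need property (U) for $\T^0$. We prove it for $v_C$ by induction over the components $C$.

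Let $b>0$. By the induction hypothesis and (B), for every $b'>0$ and all sufficiently small $\delta$ the following holds. For each $r$ there is $\tau$ such that $v\in\T^0_\delta$ and $|v(0)|\le r$ imply
\[
|v_P(t)|\le b'\quad(t\ge\tau),\qquad|v(\tau)|\le H(r,\tau).
\]

If $C\cap I_0=\emptyset$, let $E$ be the threshold that property (U) of the subnetwork $C$ assigns to $b$. For small $b'$ and $\delta$, inequality \eqref{casc} shows that $v_C(\tau+\cdot)$ belongs to the family $\T_E$ of that subnetwork. This gives the claim.

If $C=\{i\}\subset I_0$, take $b'\le b_0$ and $\delta$ with $K(b'+\delta)+\delta\le b/2$. Lemma~\ref{le:local}, applied to $v_P$, shows that after time $\tau$
\[
\dot v_i\le-\alpha_i(\phi_i(v_i))+g,\qquad g\ge0,\quad\int g\,dt\le b/2 .
\]
Hence $v_i\le R:=H(r,\tau)+b$. Let $h>0$ be the minimum of $\alpha_i\circ\phi_i$ on $[b/2,R]$. Then $v_i$ enters $[0,b/2]$ by time $\tau+R/h$, and stays in $[0,b]$ afterwards.

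In both cases $\delta$ does not depend on $r$, as required.
\end{proof}

\begin{example}
Take $a<1/3$ in Example~\ref{ex:1}, and add a fourth node with $\alpha_4(r)=r/(1+r^2)$ and $\Gamma_4(s)=s_3^p$, $p>0$. The data are tame. The linearized gain matrix of the first three nodes has spectral radius less than one. So near zero $\Delta(s)$ is at least a positive multiple of $s_3$, also for $c\Gamma$ with $c$ close to $1$. On the other hand $\Delta(re_3)\le r$. Thus all networks in the class are iISS if $p\ge1$, while for $p<1$ one of them is not even 0-GAS.
\end{example}

\section{Construction of iISS Lyapunov functions}\label{sec:lyap}

Following \cite{Ito06,DIW11,IJDR13}, we look for continuous multipliers $\lambda_i:\R_+\to\R_+$, positive on $(0,\infty)$, such that
\begin{equation}\label{mult}
\sum_i\lambda_i(s_i)\big(M_i(s)+w\big)\le-\eta(|s|)+\kappa(w),\qquad s\in\R^n_+,\ w\ge0,
\end{equation}
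for some $\eta\in\K$ and $\kappa\in\Kinf$. If the $\lambda_i$ are nondecreasing and vanish at zero, then
\begin{equation}\label{V}
V(x)=\sum_i\int_0^{V_i(x_i)}\lambda_i(\phi_i(r))\,dr
\end{equation}
is a $C^1$ iISS Lyapunov function for every network in $\Sigma(A,\Gamma)$. It is an ISS Lyapunov function if $\eta\in\Kinf$.

Our construction removes thin slices from a box, one coordinate at a time. It resembles the iterated elimination of dominated strategies in supermodular games \cite{MiR90}. We write $\langle\lambda,F\rangle(s)=\sum_i\lambda_i(s_i)F_i(s)$.

\begin{lemma}\label{le:slice}
Let $q\le p$ in $[0,\infty]^n$, and let $F:[0,p]\to\R^n$ be continuous and quasi-monotone. Suppose that for each $s\in[q,p]\setminus\{q\}$ there is $i$ with $s_i>q_i$ and $F_i(s)<0$. Then there are continuous nondecreasing functions $\lambda_i:[0,\infty]\to\R_+$, vanishing on $[0,q_i]$, such that $\langle\lambda,F\rangle<0$ on $[0,p]\setminus[0,q]$.
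\end{lemma}

\begin{proof}
For $p=q$ take $\lambda=0$. Otherwise identify $[0,\infty]$ with $[0,1]$ by an increasing homeomorphism. Call a pair $(i,\delta)$ with $\delta>0$ \emph{admissible} at $z\in[q,p]$ if $z_i-2\delta\ge q_i$ and
\[
F_i(s)\le-\delta\qquad\text{for all $s\le z$ with }s_i\ge z_i-2\delta .
\]
By quasi-monotonicity it is enough to check those $s$ that differ from $z$ only in the $i$th coordinate. So, by continuity, every $z\ne q$ has a neighbourhood in $[q,p]$ on which one fixed pair is admissible.

Start with $p^0=p$. At $p^k$ choose an admissible pair $(i_k,\delta_k)$ with $\delta_k$ at least half the supremum of the admissible values, and set $p^{k+1}=p^k-\delta_ke_{i_k}$. The sequence decreases in $[q,p]\setminus\{q\}$, so $\delta_k\to0$. Its limit is $q$, since otherwise one fixed pair would be admissible at $p^k$ for all large $k$.

Let $\chi_k:[0,1]\to[0,1]$ be continuous and nondecreasing, equal to $0$ up to $p^k_{i_k}-2\delta_k$ and equal to $1$ from $p^k_{i_k}-\delta_k$ on. Let $K\ge1$ bound $|F|$, and define
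\[
c_0=1,\qquad c_{k+1}=\frac{c_k\delta_k}{4K},\qquad\lambda_i=\sum_{k:\,i_k=i}c_k\chi_k .
\]
The series converge uniformly, and $\langle\lambda,F\rangle(s)=\sum_lc_l\chi_l(s_{i_l})F_{i_l}(s)$.

Let $s\in[0,p]\setminus[0,q]$, and let $k$ be the last index with $s\le p^k$. By admissibility the terms with $l<k$ are nonpositive. We have $\chi_k(s_{i_k})=1$, so the $k$th term is at most $-c_k\delta_k$. The remaining terms add up to at most $2Kc_{k+1}=c_k\delta_k/2$.
\end{proof}

\begin{theorem}\label{th:sum}
Assume $I_0=\emptyset$ and \eqref{SG}. Multipliers satisfying \eqref{mult} exist if and only if
\begin{equation}\label{out}
\gamma_{ij}\text{ is bounded for all $i\in I$ and all }j\notin I_\infty .
\end{equation}
In this case they can be chosen nondecreasing with $\lambda_i(0)=0$, so that \eqref{V} is an iISS Lyapunov function. If $I=I_\infty$, we can take $\eta\in\Kinf$.
\end{theorem}

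\begin{proof}
Suppose that \eqref{mult} holds and $\alpha_j\le a<\infty$. The choice $s=re_j$, $w=a+1$ gives $\lambda_j(r)\le\kappa(a+1)$. For $i\ne j$, the choice $s=re_j+e_i$, $w=0$ then gives
\[
\lambda_i(1)\big(\Gamma_i(re_j)-\alpha_i(1)\big)\le a\,\kappa(a+1)\qquad\text{for all }r .
\]
So $\gamma_{ij}$ is bounded.

Now assume \eqref{out}. Then $M$ extends to a continuous real-valued map on
\[
X=\{s\in[0,\infty]^n:s_i<\infty\text{ for }i\in I_\infty\}.
\]
Put $q^0=0$. For integers $m\ge1$ consider
\[
Z_m=\{s\in X:\ s_i=\infty\text{ for }i\notin I_\infty,\ \ M_i(s)+m\ge0\text{ for }i\in I_\infty\}.
\]
This set is nonempty and closed under componentwise maxima. It is compact by \eqref{subadd}, \eqref{out} and \eqref{U2}. Let $q^m$ be its largest element. The $q^m$ are nondecreasing in $m$, and maximality gives $\alpha_i(q^m_i)=\Gamma_i(q^m)+m$ for $i\in I_\infty$. Hence $q^m_i$ increases strictly to $\infty$ for these $i$.

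Lemma~\ref{le:slice} applies to $F=M+m\one$, $q=q^m$ and $p=q^{m+2}$. For $m=0$ its hypothesis follows from \eqref{U1} by continuity. For $m\ge1$, a point $s\ge q^m$ other than $q^m$ lies outside $Z_m$. So $M_i(s)+m<0$ for some $i\in I_\infty$, and quasi-monotonicity forces $s_i>q^m_i$. Call the resulting multipliers $\lambda^m$. Evaluation at $s=re_i$ shows that $\lambda^0_i(r)>0$ for $r>0$.

The space $X$ is covered by $[0,q^2]$ and the compact sets
\[
R_m=\{s\le q^{m+2}:s_i\ge q^{m+1}_i\text{ for some }i\in I_\infty\},\qquad m\ge1 .
\]
On $R_m$ the continuous function $\langle\lambda^m,M+m\one\rangle$ is negative. Starting with $K_0=1$, we can therefore choose $K_m>0$ successively so large that
\[
\sum_{l\le m}K_l\langle\lambda^l,M+m\one\rangle\le-m\qquad\text{on }R_m .
\]
Let $\lambda=\sum_lK_l\lambda^l$. The sum is locally finite on $X$, because $\lambda^l_i$ vanishes on $[0,q^l_i]$. For $l>m\ge0$ we have
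\[
\langle\lambda^l,M+m\one\rangle\le\langle\lambda^l,M+l\one\rangle\le0\qquad\text{on }[0,q^{m+2}].
\]
Consequently
\begin{equation}\label{glued}
\langle\lambda,M\rangle<0\ \text{ on }[0,q^2]\setminus\{0\},\qquad
\langle\lambda,M+m\one\rangle\le-m\ \text{ on }R_m .
\end{equation}

By \eqref{glued} and compactness of $[0,q^2]$, there is $\eta\in\K$ with $\frac12\langle\lambda,M\rangle(s)\le-\eta(|s|)$. If $I=I_\infty$, the left-hand side tends to $-\infty$ as $|s|\to\infty$, and we may take $\eta\in\Kinf$. Finally let
\[
\kappa_0(w)=\sup_X\,\langle\lambda,\tfrac12M+w\one\rangle .
\]
By \eqref{glued}, the function under the supremum is nonpositive on $R_m$ for $m\ge2w$. So $\kappa_0$ is finite. It is also convex and nondecreasing with $\kappa_0(0)=0$, hence continuous. Thus \eqref{mult} holds with $\kappa=\kappa_0+\id$.
\end{proof}

\begin{remark}
Boundedness assumptions of the type \eqref{out} occur in the constructions of \cite{ItJ09,IJDR13}. Theorem~\ref{th:sum} shows that \eqref{out} is exactly what the sum type method needs, while Theorem~\ref{th:main} shows that stability does not need it. For ISS subsystems described by gain functions, Lyapunov functions of sum type were obtained in \cite{RuI15}. Other monotone systems without separable Lyapunov functions are given in \cite{DIRR15}.
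\end{remark}

\section{Conclusion}\label{sec:con}

For finite networks whose decay rates do not vanish at infinity, the matrix small gain condition is equivalent to strong iISS of all networks with the given data together with ISS of their ISS part. This holds for sums, maxima and their mixtures, also when no Lyapunov function of sum or maximum type exists. Vanishing rates require one more inequality at the origin. Its necessity refers to the whole class, in which the scalings $\phi_i$ are free. For vanishing rates our iISS result assumes a linear gain margin and tameness at the origin, and we have not determined the exact iISS condition without these two assumptions.

\end{document}
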